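\documentclass[a4paper,12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[Milnor fibers of real arrangements of rank at least four]{The first Betti number of Milnor fibers of real arrangements of rank at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $F$ be the Milnor fiber of a complexified real hyperplane arrangement of rank at least four. We show that the monodromy acts trivially on $H^1(F,\Cb)$, with a single exception, the Coxeter arrangement $D_4$. For these arrangements, $b_1(F)$ is therefore determined by the intersection lattice.
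\end{abstract}
\maketitle

\section{Introduction}

Let $\Ar$ be a central arrangement of $N$ hyperplanes $H=(\ell_H=0)$ in a complex vector space, and let $f=\prod_{H\in\Ar}\ell_H$. Multiplication by $e^{2i\pi/N}$ defines the monodromy $h$ of the Milnor fiber $F=f^{-1}(1)$, and we write $H^1(F,\Cb)_\lambda$ for the eigenspaces of $h^*$. The invariant part has dimension $N-1$. It is a long-standing problem to decide whether the dimensions of the other eigenspaces depend only on the intersection lattice, and to compute them (see Problem 1.1 in \cite{PS17}). In this paper we solve it for the arrangements of rank at least four which are \emph{real}, that is, defined by forms $\ell_H$ with real coefficients.

The answer was known for some special classes. Papadima and Suciu \cite{PS17} gave a combinatorial formula when no flat of codimension two lies on more than three hyperplanes. M\u{a}cinic and Papadima \cite{MP09} treated the subarrangements of the classical Coxeter arrangements: in rank at least three, only $A_3$ and $D_4$ have non-trivial monodromy. Yoshinaga \cite{Y13} observed that in all known real examples the non-trivial eigenvalues are simple, have order three, and come from a reduced $3$-multinet. The best general result is due to Xie, Yu and Zheng \cite{XYZ26}: in rank at least three the eigenvalues have order at most five, and at most four if the arrangement is real.

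In section \ref{final}, we prove the following classification.

\begin{thm}\label{main}
Let $\Ar$ be a real arrangement of $N$ hyperplanes, of rank at least four. Then $h^*$ is the identity of $H^1(F,\Cb)$, and $b_1(F)=N-1$, unless $\Ar$ is the arrangement $D_4$, given in suitable coordinates by
$$ f=\prod_{1\le i<j\le 4}(x_i^2-x_j^2). $$
In that case the characteristic polynomial of $h^*$ is $(t-1)^{11}(t^2+t+1)$. In particular, among real arrangements of rank at least four, this polynomial depends only on the intersection lattice.
\end{thm}

Both hypotheses are needed for this classification: the real line arrangements $A(6m,1)$ of \cite{Y13} and the complex reflection arrangements $G(m,m,4)$ form infinite families with non-trivial monodromy. We do not settle the combinatorial problem in rank three, nor for non-real arrangements.

The main difficulty is that an eigenvalue need not come from a reduced multinet, as the arrangements $G(3d+1,1,3)$ show \cite{PS17}. We represent an eigenvector by a closed logarithmic form, and take its residue along a plane of an arrangement in $\Pb^3$. This produces a rational function $g=\sum c_p/\ell_p$ on that plane, with constant $c_p$ and linear $\ell_p$. The Pl\"ucker formulas force the zero set of $g$ to consist of lines, and a sum of squares shows that these lines are simple. Only then does a multinet appear, and a Euclidean estimate identifies it with $D_4$.

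We use the Sylvester--Gallai theorem several times, in the following form: if finitely many real lines of $\Pb^2$ have no common point, then some point lies on exactly two of them.

\section{Twisted forms and colourings}

\subsection{} Let $\Br$ be a central arrangement of $N$ hyperplanes with equation $f$. For a flat $p$ of codimension two, $\mu_p$ denotes the number of hyperplanes containing $p$. A meromorphic $1$-form $\theta$ is \emph{logarithmic} if its poles are simple and lie on $\Br$, and if $\theta\wedge d\ell_H$ has no pole along $H$, for every $H\in\Br$.

Let $a$ be a rational number with $0<a<1$. A \emph{twisted form of exponent $a$} is a closed multivalued form
$$ \omega=f^a\theta, $$
where $\theta$ is a rational logarithmic $1$-form, homogeneous of degree $-aN$. Here the differential of a linear form has degree $1$, and $\omega=0$ if $aN$ is not an integer. The contraction of $\theta$ with the Euler field is a polynomial of negative degree. It is thus zero, and $\omega$ descends to the projective space.

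The residue $\rho_H$ of $\theta$ along $H$ is a rational function on $H$, of degree $-aN$. If all the residues vanish, then $\theta$ is polynomial of negative degree, so $\omega=0$.

Suppose that $\Br$ has rank two. For the same reason of degree, $\theta$ kills the constant vector fields tangent to all the hyperplanes. Since $\omega$ is closed, it involves only two variables, and
\begin{equation}\label{ranktwo}
\theta=Q(x,y)\,\frac{x\,dy-y\,dx}{f},\qquad \deg Q=(1-a)N-2 .
\end{equation}
If this form is not zero, it has poles along at least three hyperplanes, because its degree is negative. If moreover $N=3$, then $a=1/3$.

The next lemma is the usual homotopy argument with the Euler field, as in \cite{CNM96}. Let $x$ be a point of the projective space lying on $\Br$. In affine coordinates centered at $x$, the $N_x$ hyperplanes through $x$ form a central arrangement $\Br_x$, with equation $f_x$.

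\begin{lemma}\label{local}
Near $x$, a twisted form $\omega$ of exponent $a$ can be written uniquely as
$$ \omega=\omega_x+d(f_x^a\,u), $$
where $\omega_x$ is a twisted form of exponent $a$ for $\Br_x$, and $u$ is holomorphic at $x$.
\end{lemma}
\begin{proof}
Choose a branch of the unit $(f/f_x)^a$, and write $\omega=f_x^a\sum_j\theta_j$, with $\theta_j$ homogeneous of degree $j$. Each $\theta_j$ is logarithmic, and each $f_x^a\theta_j$ is closed. If $\varepsilon$ is the Euler field centered at $x$, Cartan's formula gives
$$ (aN_x+j)\,f_x^a\theta_j=d\big(f_x^a\,\theta_j(\varepsilon)\big). $$
Now $\theta_j(\varepsilon)$ is a homogeneous polynomial of degree $j$. So the only negative $j$ which can occur is $-aN_x$, and this term is $\omega_x$. The other terms give the convergent series $u=\sum_{j\ge0}\theta_j(\varepsilon)/(aN_x+j)$. Uniqueness follows by comparing degrees.
\end{proof}

The form $\omega_x$ comes from the projective space of lines through $x$. By uniqueness, it does not depend on the affine chart, and $\omega_y=(\omega_x)_y$ for $y$ close to $x$. In particular, when $y$ moves among the general points of a flat $p$ of codimension two, $\omega_y$ is, up to the choice of a branch, a fixed form of type \eqref{ranktwo}. We denote it by $\omega_p$. At a general point $y$ of a hyperplane, $\omega_y=0$.

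\subsection{} Intersecting with a generic linear subspace of dimension at least three does not change $H^1(F,\Cb)$, nor its monodromy and mixed Hodge structure. By Theorem 4.1 of \cite{DP11} (see also Lemma 3.1 of \cite{XYZ26}), the eigenspaces $H^1(F,\Cb)_\lambda$ with $\lambda\ne1$ have weight one. In other words, they come from a smooth projective compactification $Y$ of $F$.

\begin{lemma}\label{eigen}
If $\lambda\neq1$ is an eigenvalue of $h^*$ on $H^1(F,\Cb)$, there is a non-zero twisted form of some exponent $a$ with $e^{2i\pi a}\in\{\lambda,\overline\lambda\}$. Conversely, the twisted forms of exponent $a$ inject into $H^1(F,\Cb)_{e^{-2i\pi a}}$.
\end{lemma}
\begin{proof}
By the Hodge decomposition, some holomorphic $1$-form on $Y$ restricts on $F$ to an eigenvector of $h^*$, with eigenvalue $e^{-2i\pi a}\in\{\lambda,\overline\lambda\}$, where $0<a<1$. This form is closed. Its pull-back by $z\mapsto z/f(z)^{1/N}$ is $f^a\theta$, where $\theta$ is rational, homogeneous of degree $-aN$, and regular outside $\Br$.

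Over a general point of $H$, the projective closure of $F$ is smooth, and $\ell_H^{1/N}$ is one of its local coordinates. Our form is regular there, by birational invariance. Hence the coefficient of $d\ell_H$ in $\theta$ has at most a simple pole along $H$, and the other coefficients have none. So $\theta$ is logarithmic.

Conversely, let $\omega=f^a\theta$ be a twisted form such that $\theta|_F$ is exact. Then $\omega=d(f^a\psi)$, where $\psi$ is holomorphic outside $\Br$ and homogeneous of degree $-aN$. Near a general point of $H$, a primitive of this shape is unique, because $f^a$ has non-trivial monodromy. By Lemma \ref{local}, $\psi$ extends holomorphically across $H$. Its degree is negative, so $\psi=0$.
\end{proof}

\subsection{} Given a map $\tau:\Br\to\Fb_3$ and a flat $p$ of codimension two, let $n_c(p)$ be the number of hyperplanes of colour $\tau(H)=c$ containing $p$. We say that $p$ is \emph{mixed} if it lies on hyperplanes of different colours. We call $\tau$ a \emph{colouring} if
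$$ n_0(p)\equiv n_1(p)\equiv n_2(p) \pmod 3 \qquad\text{for every mixed } p .$$
The colourings are the cocycles of the Aomoto complex modulo $3$, see Lemma 3.1 in \cite{PS17}. They form a vector space which contains the constants, and whose dimension is denoted by $\beta_3+1$. By Theorem 11.3 of \cite{PS10},
\begin{equation}\label{modular}
\dim H^1(F,\Cb)_\lambda\le\beta_3\qquad\text{for } \lambda=e^{\pm2i\pi/3}.
\end{equation}

A colouring is \emph{balanced} if it is not constant and $n_0(p)=n_1(p)=n_2(p)$ for every mixed $p$. Counting along one hyperplane of each colour, we see that each colour then occurs $N/3$ times. The following lemma is a special case of the arguments of \cite{LY00} and \cite{FY07}.

\begin{lemma}\label{components}
Let $P$ be a set of flats of codimension two such that $\sum_{p\in P,\,p\subset H}\mu_p=N$ for every $H\in\Br$. Consider the graph on $\Br$ in which two hyperplanes are adjacent when their intersection is not in $P$. For a connected component $C$, let $n_C(p)$ be the number of hyperplanes of $C$ containing $p$. Then, for each $p\in P$, the ratio $n_C(p)/|C|$ does not depend on $C$.
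\end{lemma}
\begin{proof}
If $H\notin C$, then $\sum_{p\in P,\,p\subset H}n_C(p)=|C|$. Subtracting these equalities from the hypothesis, we get the same equality for the component containing $H$. Summing over $H\in C'$ gives $\sum_{p\in P}n_C(p)n_{C'}(p)=|C||C'|$ for all components $C$, $C'$, distinct or not. Hence $\sum_{p\in P}\big(n_C(p)/|C|-n_{C'}(p)/|C'|\big)^2=0$.
\end{proof}

Suppose that $f=f_0f_1f_2$, with factors of equal degree and $f_0+f_1+f_2=0$. Then
\begin{equation}\label{net}
\theta=\frac{f_0\,df_1-f_1\,df_0}{f}=\frac1{f_2}\Big(\frac{df_1}{f_1}-\frac{df_0}{f_0}\Big)
\end{equation}
is invariant under cyclic permutations of the $f_c$, and $f^{1/3}\theta$ is a twisted form. On $F$, it is the pull-back of the holomorphic form of a plane cubic by the lifted pencil $(f_0,f_1)$, as in \cite{DP11} and \cite{Z10}.

\begin{prop}\label{small}
Let $\Br$ be a real arrangement of $N\le12$ lines in $\Pb^2$, with no common point, and let $\omega\ne0$ be a twisted form of exponent $1/3$. Then no residue $\rho_H$ has a zero on the line $H$.
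\end{prop}
\begin{proof}
We first show that every non-constant colouring is balanced. Let $p$ be a mixed point at which the $n_c(p)$ are not all equal, and call a line \emph{outer} if it does not pass through $p$. An outer line $K$ of colour $c$ meets $\mu_p-n_c(p)$ of the lines through $p$ in distinct mixed points, and each of these points lies on another outer line. So there are at least $1+\mu_p-n_c(p)$ outer lines.

The outer lines do not all have the same colour, since a mixed point cannot have the counts $(1,n,0)$. We may thus choose $K$ with $n_c(p)\le\mu_p/2$. As $N\le12$, this excludes $\mu_p\ge9$. So $\mu_p=6$, there are at most six outer lines, and up to order the counts at $p$ are $(0,3,3)$ or $(4,1,1)$.

In the first case, an outer line of colour $0$ would give seven outer lines. So this colour is absent, and every mixed point lies on at least six lines. The three mixed points found on $K$ then give too many outer lines. In the second case, we may assume that $K$ has colour $1$. The five mixed points found on $K$ must be triple, so four outer lines have colour $2$. The same argument, applied to one of these, gives four outer lines of colour $1$. Both cases are impossible.

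Suppose that $\beta_3\ge2$. We obtain a map $\Br\to\Fb_3^2$ whose composition with every non-zero linear form takes each value $N/3$ times. By Fourier inversion, all its fibers have $N/9$ elements. So $N=9$, and any two lines are separated by some colouring. Then $\Br$ has no double point, which contradicts the Sylvester--Gallai theorem. By Lemma \ref{eigen} and \eqref{modular}, $\beta_3=1$, and $\omega$ is unique up to a scalar.

Fix a balanced colouring. The set $P$ of its mixed points satisfies the hypothesis of Lemma \ref{components}, and each line contains at least two of them. Some point of $P$ is triple. Otherwise we would have $N=12$ and $P$ would consist of four points of multiplicity six, but four points span at most six lines. By Lemma \ref{components}, each component of the graph has a line through this triple point. So the components are the three colour classes.

Let $f_0$, $f_1$, $f_2$ be their equations. On a line of colour $0$, the function $f_1/f_2$ has neither zeros nor poles, so it is constant. The constant is the same on adjacent lines. After rescaling, we therefore have $f_0+f_1+f_2=0$, and $\omega$ is proportional to the form given by \eqref{net}. Its residue along a line of colour $0$ is a non-zero multiple of $1/f_2$, and similarly for the other colours.
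\end{proof}

\section{Residues along a plane}\label{plane}

\subsection{} In this section, $\Ar$ is a real arrangement of planes in $\Pb^3$ with no common point, and $\omega\neq0$ is a twisted form of exponent $a$. We fix a plane $H\in\Ar$ such that $\rho=\rho_H$ is not zero.

The \emph{traces} are the lines $H\cap K$, for $K\in\Ar\setminus\{H\}$. A trace $p$ is a \emph{base line} of $H$ if $\rho$ has a pole along $p$, and we then choose a real linear form $\ell_p$ on $H$ defining it. Let $k_x$ be the number of base lines through a point $x\in H$. We call $x$ a \emph{vertex} if $k_x\ge2$. Vertices are real points.

Consider on $H$ the multivalued function
$$ w=(f/\ell_H)^a\rho, $$
which is homogeneous of degree $-a$. At a general point of a base line $p$, Lemma \ref{local} gives
$$ w=c\,\ell_p^{-a}+\ell_p^{\,a(\mu_p-1)}v, $$
where $v$ is holomorphic and $c$ is a constant coming from $\omega_p$. Since $\rho$ has a pole, $c\ne0$. So $\omega_p\neq0$ and $\mu_p\ge3$. Moreover, each branch of $\ell_p^aw$ restricts to a non-zero \emph{constant} on $p$.

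Write the divisor of $w$ as $Z-a\sum p$, where the sum runs over the base lines. The $\Qb$-divisor $Z$ is effective. A trace $q$ which is not a base line appears in $Z$ with coefficient $a(\mu_q-1)+\ord_q\rho$, and the other coefficients are integers. Since $\ell_p^aw$ is constant on $p$, the local intersection numbers are
\begin{equation}\label{inter}
(Z\cdot p)_x=a(k_x-1)\qquad\text{for every base line $p$ and every $x\in p$.}
\end{equation}
In particular, $Z$ meets the base lines only at vertices.

There is at least one base line, because $w$ has negative degree. The base lines have no common point. Indeed, by \eqref{inter}, such a point would lie on every trace, hence on every plane of $\Ar$.

The next argument is close in spirit to the characterization of $A_3$ in \cite{Y13}.

\begin{prop}\label{third}
There is a line $q$ with $\mu_q=3$ and $\omega_q\ne0$. In particular, $a=1/3$.
\end{prop}
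\begin{proof}
By the Sylvester--Gallai theorem, some vertex $x$ lies on exactly two base lines $p$ and $p'$. Then $(Z\cdot p)_x=a<1$, so exactly one other trace passes through $x$, and it is a double line $H\cap K$. Every plane through $x$ other than $K$ contains $p$ or $p'$. Hence a line through $x$ in $K$ lies on at most three planes.

Suppose that $\omega_q=0$ for all the flats $q$ of codimension two with $x\in q\subset K$. View $\omega_x$ on the projective plane of lines through $x$, where $K$ becomes a line. By Lemma \ref{local}, near each point of this line, $\omega_x$ has a primitive $f_x^a\psi$ with $\psi$ holomorphic. These primitives are unique, so the $\psi$ glue to a section of $\Or(-aN_x)$ on a neighbourhood of the line. This section vanishes on all nearby lines, so $\omega_x=0$. This contradicts $(\omega_x)_p=\omega_p\neq0$.

So $\omega_q\ne0$ for one of these flats, and we conclude by \eqref{ranktwo}.
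\end{proof}

\subsection{} We can now work with the rational function $g=w^3=(f/\ell_H)\rho^3$. It has degree $-1$, and $\ell_pg$ restricts to a constant $c_p\ne0$ on each base line $p$. A homogeneous function of negative degree without poles is zero, so
\begin{equation}\label{fractions}
g=\sum_p\frac{c_p}{\ell_p}.
\end{equation}
For a vertex $x$, we set $g_x=\sum_{p\ni x}c_p/\ell_p$. Then $g-g_x$ is holomorphic at $x$. The zero divisor $3Z$ of $g$ has multiplicity $k_x-1$ at $x$. Its tangent cone is given by the numerator of $g_x$, and contains no base line.

\begin{prop}\label{lines}
Every component of $Z$ is a real line.
\end{prop}
\begin{proof}
A line in $Z$ meets every base line at a vertex. Since the base lines have no common point, it contains two vertices, so it is real.

Suppose now that $\Gamma$ is a component of degree $\gamma\ge2$ and class $\gamma^*$. Let $n\ge1$ be the order of $\rho$ along $\Gamma$, so that $g$ has order $3n$. For each point $b$ of the normalization of $\Gamma$, choose affine coordinates $(s,y)$ on $H$, centered at the image of $b$, such that $(y=0)$ is the tangent to the branch. Define positive integers $r_b$, $r_b^*$ and an integer $o_b$ by
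$$ \ord_b s=r_b,\qquad \ord_b y=r_b+r_b^*,\qquad o_b=\ord_b\big(\partial_y^{3n}g|_\Gamma\big). $$
If $\pi$ is the geometric genus of $\Gamma$, the Pl\"ucker formulas read
$$ \gamma^*=2\gamma+2\pi-2-\sum_b(r_b-1),\qquad \gamma=2\gamma^*+2\pi-2-\sum_b(r_b^*-1). $$
Thus $\sum_b(r_b^*-r_b)=3(\gamma^*-\gamma)$.

Along $\Gamma$, the tensor of the derivatives of order $3n$ of the homogeneous function $g$ is a multiple of the $3n$-th power of an equation of the tangent line. So it is a non-zero rational section of $\Or(-3n-1)\otimes T^{3n}$, where $T$ is the pull-back of the tautological bundle of the dual plane, of degree $-\gamma^*$. Near $b$, the bundle $T$ is generated by a linear form in which $y$ has coefficient $1$, so this section has order $o_b$. Therefore $\sum_bo_b=-(3n+1)\gamma-3n\gamma^*$, and
\begin{equation}\label{negative}
\sum_b\big(o_b+n(r_b^*-r_b)\big)=-(6n+1)\gamma<0 .
\end{equation}
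We obtain a contradiction by showing that no term of this sum is negative. Fix $b$, with image $x$, and write $r$, $r^*$ for $r_b$, $r_b^*$.

If $x$ is not a vertex, then $g$ is holomorphic at $x$, and divisible by $\chi^{3n}$, where $\chi$ is a local equation of the branch. Since $\chi$ has multiplicity $r$, we have $\ord_b\partial_y\chi\ge r-1$. So $o_b\ge3n(r-1)\ge n(r-r^*)$.

Suppose that $x$ is a vertex. Then $\omega_x\ne0$, so $E=N_x/3$ is an integer. Let $\rho_x(s,y)$ be the residue of $\omega_x$ along $H$. It has degree $-E$, and its poles are the base lines through $x$. By Lemma \ref{local}, $g=(f_x/\ell_H)(\rho_x+u)^3$ for some holomorphic $u$. Setting $y=st$, we get
$$ g=s^{-1}\varphi(t)\,\Psi(s,t)^3,\qquad \Psi(s,t)=U(t)+s^Eu(s,st), $$
where $\varphi$ is a non-zero polynomial and $U(t)=\rho_x(1,t)$. The tangent $(y=0)$ is not a base line, so $U$ is holomorphic at $0$. Let $m$ be its order there. The functions $\partial_t^i\Psi$ with $i<n$ vanish on the branch, so $m\ge n$. We claim that
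\begin{equation}\label{E}
E\ge5\qquad\text{and}\qquad E\ge2m+1 .
\end{equation}
The first inequality follows from Proposition \ref{small}, applied to $\Ar_x$, because $\rho_x$ has a zero. For the second, note that $g_x=s^{-1}\varphi U^3$ has $k_x-1$ zeros, so that $k_x\ge3m+1$. Each base line lies on at least two planes other than $H$, so $N_x\ge1+2k_x\ge6m+3$.

Put $e=r^*/r$, so that $\ord_bt=er$, and define $\delta$ by $\ord_b\partial_t^n\Psi=\delta r$. The vanishing of $\partial_t^{n-1}\Psi$ on the branch, and the formula for $\Psi$, give
$$ (m-n+1)\,e\ge E,\qquad \delta\ge\min\big((m-n)e,\,E\big). $$
On the branch, $\partial_y^{3n}g$ is a constant multiple of $s^{-3n-1}\varphi(t)(\partial_t^n\Psi)^3$. Hence
$$ o_b+n(r^*-r)\ge(3\delta+ne-4n-1)\,r, $$
and it is enough to check that $3\delta+ne\ge5n$. If $m=n$, then $e\ge E\ge5$. If $m>n$, then \eqref{E} gives $\delta\ge E/2>n$ and $e\ge E/m>2$. The inequality holds in both cases.
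\end{proof}

\begin{prop}\label{simple}
All the zeros of $g$ are simple.
\end{prop}
\begin{proof}
Suppose that $g$ vanishes to order $\nu\ge2$ along a line $L$. Choose real affine coordinates $(t,y)$ on $H$ such that $L=(y=0)$, and such that the point at infinity of $L$ lies on no other component of the divisor of $g$. Let $t_1,\dots,t_k$ be the vertices on $L$. We have $k\ge2$, and each base line passes through exactly one of them. By \eqref{fractions}, the coefficient of $y^\nu$ in $g$ is of the form
$$ G(t)=\sum_{i=1}^k\frac{\kappa_i}{(t-t_i)^{\nu+1}} . $$

By Proposition \ref{lines}, $g$ is, up to a constant, a quotient of products of real linear forms. At each vertex, the number of vanishing factors in the denominator exceeds that in the numerator by one. So all the $\kappa_i$ are non-zero, and all the zeros $s_1,s_2,\dots$ of $G$, listed with multiplicities, are real. Since $\nu\ge2$, we have near $t_i$
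$$ \frac{G'}{G}=-\frac{\nu+1}{t-t_i}+O\big((t-t_i)^2\big). $$
Now set
$$ R(t)=\sum_i\frac1{t-t_i},\qquad A_i=\sum_{j\ne i}\frac1{t_i-t_j},\qquad B_i=\sum_{j\ne i}\frac1{(t_i-t_j)^2}. $$
The constant term of the Laurent series of $R^2$ at $t_i$ is $A_i^2-2B_i$. Moreover $\sum A_i^2=\sum B_i$, because the cross terms attached to three distinct indices add up to zero. The form $R^2\,dG/G$ has no pole at infinity, so the residue theorem gives
$$ \sum_lR(s_l)^2=(\nu+1)\sum_i(A_i^2-2B_i)=-(\nu+1)\sum_iB_i<0 . $$
This is absurd, since the numbers $R(s_l)$ are real.
\end{proof}

\begin{cor}\label{double}
A trace which is not a base line of $H$ is a double line $H\cap K$, and $\rho_K\ne0$. The number of these traces is one less than the number of base lines.
\end{cor}
\begin{proof}
Along such a trace $q$, the order of $g$ is $\mu_q-1+3\ord_q\rho$. So $\mu_q=2$ and $\ord_q\rho=0$. At a general point $x$ of $q$ we have $\omega=d(f_x^{1/3}u)$, and the residues along $H$ and $K$ are, up to units, the restrictions of $u$. Thus $u(x)\ne0$ and $\rho_K\neq0$.

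The function $g$ has no other zeros, since their orders would be multiples of three. The last assertion follows from $\deg g=-1$.
\end{proof}

\section{The arrangement $D_4$}\label{final}

We first identify the arrangements with a balanced colouring. Inner products in radial isotropic position are estimated in a similar way, without colours, by de Borbon and Panov \cite{BP26}.

\begin{prop}\label{dfour}
A real arrangement of planes in $\Pb^3$ which has no common point and admits a balanced colouring is projectively equivalent to $D_4$.
\end{prop}
\begin{proof}
Let $V$ be the space of real linear forms, of dimension four. Let $W\subset V$ be a subspace of dimension three, and let $\Br$ be the set of planes $H$ with $\ell_H\in W$. We claim that $|\Br|\le N/2$.

This is clear if $\Br$ has only one colour. Otherwise, the induced colouring of $\Br$ is balanced. Take a plane $K\notin\Br$, say of colour $0$. For each $H\in\Br$ of colour $1$, choose a plane of colour $2$ through $H\cap K$. Since $\ell_K\notin W$, these planes are distinct and do not belong to $\Br$. Counting the planes of colour $2$, we find $2|\Br|/3\le N/3$, which is the claim.

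A subspace of dimension two can be enlarged so as to contain one more $\ell_H$, and $N\ge6$. So every subspace $W$ with $0<\dim W<4$ contains fewer than $\frac N4\dim W$ of the forms $\ell_H$. Under this condition, the theorem of Barthe \cite{B98} on radial isotropic position (see also \cite{F02}, \cite{AKS20}) provides a Euclidean structure on $V$ for which the unit vectors $v_H=\ell_H/|\ell_H|$ satisfy
$$ S_0+S_1+S_2=\frac N4\,\mathrm{Id},\qquad\text{where } S_c=\sum_{\tau(H)=c}v_Hv_H^{\,t}. $$
It follows that
$$ \sum_{c<c'}\tr(S_cS_{c'})\le\frac13\tr\big((S_0+S_1+S_2)^2\big)=\frac{N^2}{12}, $$
with equality only if $S_0=S_1=S_2$. So the mean of $\langle v_H,v_K\rangle^2$ over the $N^2/3$ pairs of planes of different colours is at most $1/4$.

On the other hand, for three unit vectors in a Euclidean plane, the squares of the three inner products add up to at least $3/4$. Equality holds only if the lines they span make angles of $60^\circ$. Average this inequality over the triples of planes of distinct colours through a mixed line. Since the colouring is balanced, the mean of $\langle v_H,v_K\rangle^2$ over the pairs of different colours through this line is at least $1/4$.

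So equality holds everywhere. Each $S_c$ is a positive multiple of the identity, and $\langle v_H,v_K\rangle=\pm1/2$ whenever the colours differ. Let $\alpha$, $\alpha'$ be the vectors of two distinct planes of colour $0$, and let $\beta$ be a vector of colour $1$. Choose the signs so that $\langle\alpha,\beta\rangle=\langle\alpha',\beta\rangle=1/2$. Up to sign, $\beta-\alpha$ is a vector of colour $2$. Thus $1/2-\langle\alpha,\alpha'\rangle=\pm1/2$, and $\langle\alpha,\alpha'\rangle=0$.

The vectors of colour $0$ therefore form an orthonormal basis $y_1,\dots,y_4$ of $V$, and $N=12$. Up to sign, the eight other vectors can only be the eight vectors $(y_1\pm y_2\pm y_3\pm y_4)/2$. The substitution $(y_1,y_2,y_3,y_4)=(x_1+x_2,\,x_1-x_2,\,x_3+x_4,\,x_3-x_4)$ gives $D_4$.
\end{proof}

We turn to Theorem \ref{main}. Suppose that $h^*$ has an eigenvalue $\lambda\ne1$, and assume first that $\Ar$ has rank four. After dividing by the intersection of the hyperplanes, $\Ar$ is an arrangement of planes in $\Pb^3$ with no common point. Lemma \ref{eigen} provides a twisted form $\omega\neq0$, to which section \ref{plane} applies. By Proposition \ref{third}, $\lambda$ has order three. By \eqref{modular}, $\Ar$ has a non-constant colouring $\tau$.

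Let $\Ar'$ be the set of planes $H$ with $\rho_H\ne0$, and let $P$ be the set of their base lines. If $\omega_p\neq0$, then by \eqref{ranktwo}, $p$ is a base line of at least three planes of $\Ar'$. This applies to every $p\in P$, and it shows that the triple line $q$ of Proposition \ref{third} belongs to $P$, with its three planes in $\Ar'$. It also shows that the planes of $\Ar'$ have no common point, since the base lines of one of them have none.

By Corollary \ref{double}, a line of $P$ is a base line of every plane of $\Ar'$ containing it. The other traces on a plane of $\Ar'$ are double lines, whose two planes are in $\Ar'$.

\begin{lemma}\label{nonconstant}
The colouring $\tau$ is not constant on $\Ar'$.
\end{lemma}
\begin{proof}
Otherwise, after subtracting a constant, $\tau=0$ on $\Ar'$. Call a plane \emph{marked} if its colour is not $0$. By the definition of a colouring, the intersection of a marked plane with an unmarked one lies on a second marked plane. So a point common to all the marked planes would lie on every plane of $\Ar$, and there is no such point.

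Fix $H\in\Ar'$. The traces of the marked planes on $H$ belong to $P$ and have no common point. By the Sylvester--Gallai theorem, some point $x$ lies on exactly two of them, $p$ and $p'$. Take a plane $H'\ne H$ of $\Ar'$ through $p$, and a marked plane $K$ through $p'$. The line $H'\cap K$ passes through $x$, is not contained in $H$, and lies on a marked plane $K'\ne K$. This plane contains $p$ or $p'$. In the first case $K'=H'$, and in the second $K'=K$. Both are impossible.
\end{proof}

\begin{lemma}\label{balanced}
The restriction of $\tau$ to $\Ar'$ is a balanced colouring.
\end{lemma}
\begin{proof}
Let $\mu'_p$ be the number of planes of $\Ar'$ through $p$. If $H\in\Ar'$ has $k$ base lines, Corollary \ref{double} gives
$$ |\Ar'|-1=(k-1)+\sum_{p\in P,\,p\subset H}(\mu'_p-1),\qquad\text{so}\qquad \sum_{p\in P,\,p\subset H}\mu'_p=|\Ar'| . $$
Hence Lemma \ref{components} applies to $\Ar'$ and $P$. The edges of the graph correspond to double lines of $\Ar$, so $\tau$ is constant on each component.

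Every component contains a plane through the triple line $q$. By Lemma \ref{nonconstant}, $q$ is then mixed, so its three planes have three distinct colours. Thus the components are the three colour classes of $\Ar'$, and $n_C(q)=1$ for each of them. Lemma \ref{components} now shows that they have the same size, and then that $n_C(p)$ is independent of $C$ for every $p\in P$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Proposition \ref{dfour}, $\Ar'$ is the arrangement $D_4$. Suppose that there is a plane $K\in\Ar\setminus\Ar'$. It meets every plane of $\Ar'$ along a line of $P$, so it contains two distinct triple lines of $D_4$. These lines meet, and the planes of $D_4$ through their common point form an arrangement of type $A_3$. In $A_3$, any two triple lines lie on a common plane of the arrangement. This plane must be $K$, a contradiction. Hence $\Ar=\Ar'=D_4$.

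If $\Ar$ has rank greater than four, its section by a generic real subspace of dimension four still has the eigenvalue $\lambda$, so this section is $D_4$. Starting from four simple roots, one obtains all the planes of $D_4$ by repeatedly adding a plane through the intersection of two previous ones. A generic section preserves the flats of codimension two, so the same holds in $\Ar$. Then $\Ar$ has rank four, a contradiction.

It remains to consider $D_4$ itself. Up to sign, its equation is the product of
$$ (x_1^2-x_2^2)(x_3^2-x_4^2),\qquad (x_1^2-x_3^2)(x_4^2-x_2^2),\qquad (x_1^2-x_4^2)(x_2^2-x_3^2), $$
whose sum is zero. By \eqref{net} and Lemma \ref{eigen}, the primitive cube roots of unity are eigenvalues, and we have seen that no other eigenvalue $\lambda\ne1$ can occur. Two planes of the same factor meet along a double line, so a colouring is constant on each factor, and $\beta_3=1$. By \eqref{modular}, the characteristic polynomial is $(t-1)^{11}(t^2+t+1)$, in agreement with \cite{MP09}.

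Finally, these three factors define a balanced colouring, and the existence of such a colouring can be read from the intersection lattice. By Proposition \ref{dfour}, a real arrangement with the same lattice as $D_4$ is equivalent to $D_4$. This proves the last assertion.
\end{proof}

\end{document}
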